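# The Exact Stability Multiplier of Travelling Fronts, and the Critical Ring Size for Re-entrant Pulses, in a 1D Discrete Reaction-Diffusion System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majumdar and Lahiri estimated a stability multiplier for the travelling front of the piecewise linear discrete Nagumo model. They also constructed pulse trains, to leading order, in the presence of a slow recovery of rate $\epsilon$. We treat both problems rigorously, using the threshold crossing times as unknowns. The front attracts all bounded front-like data, for all parameters at which it exists. We find the optimal rates of convergence and obtain the true multiplier in closed form. We then consider a pulse conducted around a ring of $N$ cells. Pinning produces a critical ring size, asymptotic to $T_*/(\epsilon\ln(1/\epsilon))$ with $T_*$ explicit, and we determine its next two corrections. Just above this size the pulse exists but is unstable, although the restitution slope is below one. Beyond a window of relative width $O(1/\ln(1/\epsilon))$, every ring carries a unique conducted pulse, and this pulse is nonlinearly stable.

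## 1. Introduction

With a piecewise linear reaction function, the FitzHugh–Nagumo system on a 1D lattice is

$$\dot u_n=D(u_{n+1}-2u_n+u_{n-1})-u_n-w_n+\Theta(u_n-a),\qquad \dot w_n=\epsilon u_n, \tag{1}$$

where $\Theta$ is the Heaviside function. The Nagumo model is the case $\epsilon=0$, $w\equiv0$. Throughout, we fix

$$D>0,\qquad 0<a<\tilde a=\tfrac12\big[1-(1+4D)^{-1/2}\big].$$

In a solution of (1), the step function may be any measurable $h_n(t)\in[0,1]$ that equals $1$ where $u_n>a$ and $0$ where $u_n<a$. Solutions are taken to be bounded on bounded time intervals. We do not assume that they are unique.

Let $(Bu)_n=u_n-D(u_{n+1}-2u_n+u_{n-1})$, with symbol $b(\theta)=1+2D(1-\cos\theta)$. The kernel of $e^{-Bt}$ and its integral are

$$G_k(t)=e^{-(2D+1)t}I_k(2Dt)>0,\qquad \Gamma_k(t)=\int_0^tG_k(s)\,ds\qquad(t>0),$$

and $\sum_kG_k(t)=e^{-t}$. All kernels are set to zero for $t\le0$. If site $n$ crosses the threshold at time $n\tau$, the Nagumo model gives $u_n(t)=\phi(t-n\tau)$, where

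$$\phi(t)=\sum_{k\in\mathbb Z}\Gamma_k(t+k\tau),\qquad \phi(0)=F(\tau)\equiv\sum_{k\ge1}\Gamma_k(k\tau). \tag{2}$$

The profile $\phi$ increases strictly from $0$ to $1$, and $F$ increases strictly from $0$ to $\tilde a$. Thus $F(\tau)=a$ selects a front, of speed $1/\tau$, which becomes pinned as $a\to\tilde a$. This is the front of [2–4].

Majumdar and Lahiri [1] followed a perturbation located at the front through one threshold crossing, or "kick". They obtained the approximate multiplier $(1+1/\phi'(0^-))G_1(\tau)$, and concluded from it and from simulations that the front is probably always stable. For smooth reaction functions, stability was proved by Zinner [5], and global exponential stability by Chen, Guo and Wu [6]. Those theorems do not cover a step function and do not identify the optimal rate.

In section 2 we prove global stability and show that the true multiplier is

$$\rho=\frac{2D\tau}{1+\sqrt{1+4D^2\tau^2}}\,\exp\Big(\sqrt{1+4D^2\tau^2}-(2D+1)\tau\Big). \tag{3}$$

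The precise statement is Theorem 1.

In section 3 we turn to the pulse trains of [1], viewed as re-entrant pulses on a ring. Theorem 2 gives their existence, uniqueness and stability uniformly in the ring size, and shows how they become unstable and disappear near pinning.

Section 4 contains concluding remarks, including an answer to the question raised in [1] about pinning and the restitution hypothesis.

## 2. Stability of the travelling front: the exact multiplier

In this section $w\equiv0$ and $F(\tau)=a$. The initial data are bounded and front-like:

$$\liminf_{n\to-\infty}u_n(0)>a>\limsup_{n\to+\infty}u_n(0). \tag{4}$$

We first trap the solution, in the manner of Fife and McLeod [7], but with barriers built from prescribed crossing times. We then study the crossing times themselves, as is done for integrate-and-fire waves [8].

**Barriers.** We show that there are $\delta_0,C>0$ such that, for $0<\delta\le\delta_0$ and any real $\xi$,

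$$u_n(0)\le\phi(\xi-n\tau)+\delta\ \ \forall n\quad\Longrightarrow\quad u_n(t)\le\phi(t+\xi-n\tau+C\delta)+\delta e^{-t}. \tag{5}$$

The same holds with both inequalities reversed and $\delta$ replaced by $-\delta$.

After relabelling the sites, $0\le\xi<\tau$. Let $\Lambda=2e^{3\tau}/\min_{[\tau/2,3\tau/2]}G_1$. Put $d_n=0$ for $n<0$ and $d_n-d_{n-1}=\Lambda\delta e^{-n\tau}$ for $n\ge0$. For small $\delta_0$ we have $d_n\le C\delta\le\tau/2$. Define

$$s_n^\pm=n\tau-\xi\mp d_n,\qquad u_n^\pm(t)=\sum_m\Gamma_{n-m}(t-s_m^\pm)\pm\delta e^{-t}.$$

These functions satisfy $\dot u_n^\pm=-(Bu^\pm)_n+1_{t>s_n^\pm}$.

For $n\ge0$, the sum at $t=s_n^\pm$ equals $\sum_{k\ge1}\Gamma_k(k\tau\mp(d_n-d_{n-k}))$. The term $k=1$ shows that it lies below (respectively above) $a$ by at least $2\delta e^{(3-n)\tau}$. The sum increases with $t$, and $\delta e^{-t}\le\delta e^{(3-n)\tau}$ for $t\ge s_n^\pm-\tau$. Hence $u_n^+<a$ on $[s_n^+-\tau,s_n^+]$, and $u_n^->a$ on $[s_n^-,\infty)$.

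For $0\le t\le s_n^+-\tau$ we have $u_n^+\le\phi(-\tau)+\delta<a$. For $n<0$ and $t\ge0$ we have $u_n^-\ge\phi(\tau/2)-\delta>a$.

So $u_n^+<a$ for $0\le t\le s_n^+$, with a margin that is uniform in $n$ on bounded time intervals. Initially $u\le u^+$. If this holds up to some time, the margin and the uniform bound on $\dot u_n$ give $h_n\le1_{t>s_n^+}$ for a little longer. Positivity of $G$ then extends the inequality. Thus $u\le u^+$ for all time, which gives (5). The lower bound follows from $u^-$ in the same way.

**Convergence.** By (4) and the bound on $\dot u_n$, there is a time interval on which $h_n=0$ far to the right and $h_n=1$ far to the left. By Duhamel's formula, the two far-field values relax on this interval towards $0$ and $1$ at rate $e^{-t}$. The argument can therefore be repeated with the same time step. Also $-Ce^{-t}\le u_n\le1+Ce^{-t}$.

At a sufficiently late time the solution thus lies between two translates of the front, up to an error $\delta_0$. By (5) it stays between two translates, up to $O(e^{-t})$.

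For large $n$, let $t_n$ be the first time at which $u_n=a$. Then $t_n-n\tau$ is bounded. Let $\xi$ be its lower limit, attained along a sequence $n_j$. A subsequence of the shifted sources $h_{m+n_j}(t+n_j\tau+\xi)$ converges weak-$*$ to a limit with $\bar h_m(t)\le1_{t>m\tau}$. Passing to the limit in $u_{n_j}(t_{n_j})=a=\phi(0)$ gives

$$\sum_m\int_{-\infty}^0G_m(-t)\big[1_{t>m\tau}-\bar h_m(t)\big]dt=0 .$$

Since $G_m>0$, the bracket vanishes for almost all $t<0$. Hence $u_{m+n_j}(n_j\tau+\xi)\to\phi(-m\tau)$ for each $m$, and the trapping makes this uniform in $m$. Applying (5) with arbitrarily small $\delta$ yields

$$\sup_n|u_n(t)-\phi(t-n\tau-\xi)|\to0 .$$

For large $n$ we can therefore have $u_n=a$ only near $t=n\tau+\xi$, where $\dot u_n\ge\phi'(0^-)-o(1)>0$. Each such site crosses exactly once, at a time $t_n=n\tau+\xi+e_n$ with $e_n\to0$.

**The equation for the crossing times.** Take a small $\delta\le\tau/4$, and a large $n_0$ with $|e_n|\le\delta$ for $n\ge n_0$. For $n<n_0$ set $e_n=0$ and $t_n=n\tau+\xi$. After some time $t_*$,

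$$u_n(t)=\sum_m\Gamma_{n-m}(t-t_m)+(e^{-B(t-t_*)}v)_n \tag{6}$$

with $v$ bounded. Let $r_n$ be the last term at $t=t_n$. For large $n$, the condition $u_n(t_n)=a$ reads

$$\sum_{k\ge1}\big[\Gamma_k(k\tau+e_n-e_{n-k})-\Gamma_k(k\tau)\big]=-r_n. \tag{7}$$

Put $p_k=G_k(k\tau)$, $Q_j=\sum_{k>j}p_k$ and $\Delta_n=e_n-e_{n-1}$. The linear part of the left side of (7) is $\sum_{j\ge0}Q_j\Delta_{n-j}$. Its generating function is

$$Q(z)=\sum_{j\ge0}Q_jz^j=\frac{p(1)-p(z)}{1-z},\qquad p(z)=\sum_{k\ge1}p_kz^k .$$

The key fact is that the $p_k$ are the moments of a positive measure. We prove this by the method Watson used for $J_k(kx)$ [9, §8.5]. With $y=2D\tau$, Schläfli's integral is

$$I_k(ky)=\frac1{2\pi i}\int_{\infty-i\pi}^{\infty+i\pi}e^{k(y\cosh s-s)}ds .$$

Take the path $s=\psi(\theta)+i\theta$, $|\theta|<\pi$, where $\sinh\psi=\theta/(y\sin\theta)$. On this path the exponent is real, and $\psi$ is even. Therefore

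$$p_k=\frac1\pi\int_0^\pi\varrho(\theta)^kd\theta,\qquad Q(z)=\frac1\pi\int_0^\pi\frac{\varrho\,d\theta}{(1-\varrho)(1-\varrho z)}, \tag{8}$$

where $\varrho=\exp[y\cosh\psi\cos\theta-\psi-(2D+1)\tau]$.

The derivative $y\sinh s-1$ vanishes on the path only at $\theta=0$. So $\varrho$ decreases strictly from $\varrho(0)$ to $0$, and $\varrho(0)$ is the number $\rho$ in (3). Write $\vartheta=\psi(0)=\operatorname{arsinh}(1/y)$. Since $\vartheta$ minimises $y\cosh s-s$ over real $s$, comparison with $s=0$ gives $\rho<e^{-\tau}$.

By (8),

$$\operatorname{Re}Q(z)\ge\tfrac12Q(0)\ge\tfrac12(1-\rho)Q(1)\qquad(|z|<1/\rho). \tag{9}$$

Hence $1/Q=\sum q_nz^n$ is analytic in this disc. Kaluza's theorem [10] states that the reciprocal of a series with positive log-convex coefficients has $q_n\le0$ for $n\ge1$. It applies here because the $Q_j$ are moments. As $1/Q>0$ on $(0,1/\rho)$, we obtain

$$\sum_{n\ge0}|q_n|\rho^{-n}\le2q_0 . \tag{10}$$

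The radius of convergence of $1/Q$ is exactly $1/\rho$. Indeed, $Q$ has this radius and positive coefficients, so it is singular at $1/\rho$. If $1/Q$ were analytic there, the singularity would be a pole. But (8) and dominated convergence give $(1-\rho z)Q(z)\to0$ as $z\uparrow1/\rho$.

**Nonlinear rates.** The sequence $e^{-\vartheta n}$ is an eigenvector of $-B$, with an eigenvalue $\omega$ satisfying $e^{\omega\tau-\vartheta}=\rho$. By positivity, $G_k(t)\le e^{\omega t-\vartheta k}$. Thus $|G_k'(k\tau+d)|\le C\rho^k$ for $|d|\le\tau/2$, and (7) becomes

$$\sum_{j\ge0}Q_j\Delta_{n-j}=f_n,\qquad |f_n|\le|r_n|+C\sum_{k\ge1}\rho^k(e_n-e_{n-k})^2 \tag{11}$$

for large $n$. For the other $n$ we define $f_n$ by the left side, so that $f_n=0$ for $n<n_0$.

Suppose $r_n=O(\sigma^n)$ with $\rho<\sigma<1$, and let $M_n=\max_{i\le n}|\Delta_i|\sigma^{-i}$. We have $(e_n-e_{n-k})^2\le2\delta\sum_{i<k}|\Delta_{n-i}|$. Convolving (11) with $q$ gives $M_n\le C'+C\delta M_n$, where $C$ is independent of $\delta$. For small $\delta$, therefore, $M_n$ is bounded and $e_n=O(\sigma^n)$. Since $r_n=O(e^{-n\tau})$ always holds, so does $e_n=O(e^{-n\tau})$.

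Suppose next that $u_n(0)=O(e^{-\vartheta n})$ as $n\to+\infty$. Then $u_n(t_*)=O(e^{-\vartheta n})$, because the sources vanish far to the right up to time $t_*$. The sum in (6) at time $t_*$ obeys the same bound, by the estimate on $G_k$ and $\rho<1$. So $v_n=O(e^{-\vartheta n})$ and $r_n=O(\rho^n)$. Choose $\sigma$ above with $\sigma^2<\rho$. Then (11) gives $f_n=O(\rho^n)$, and (10) gives $e_n=O(\rho^n)$.

To estimate $u$ itself, write $G_k(t)=e^{-t}\,\mathbb P(X_t=k)$, where $X$ is a symmetric random walk. Since $G_k'\ge-(2D+1)G_k$,

$$|\Gamma_k(s-e_m)-\Gamma_k(s)|\le C|e_m|\int_{s+\tau}^{s+2\tau}G_k .$$

Insert this and $|e_m|\le Ce^{-m\tau}$ in (6). The result is

$$|u_n(t)-\phi(t-n\tau-\xi)|\le Ce^{-t}\Big(1+\int_0^\infty\mathbb P(s-\tau X_s\in J)\,ds\Big)$$

for an interval $J$ of length $\tau$. By the strong Markov property, the integral is at most $\int_0^\infty\mathbb P(|s-\tau X_s|\le\tau)\,ds$. This is finite by Chernoff's bound.

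**Optimality.** Adding a small constant $\eta$ to the front leaves a difference $\eta e^{-t}$ at $n=+\infty$. So the rate $e^{-t}$ cannot be improved.

Now take the "significant perturbation" of [1], namely $u_n(0)=\phi(-n\tau)+\eta\delta_{n0}$ with $\eta>0$ small. Write $t_n=n\tau+e_n$, with $e_n=0$ for $n\le0$. Equation (7) holds for all $n\ge1$, with $r_n=\eta G_n(t_n)$. Differentiating at $\eta=0$ gives

$$\sum_{n\ge1}\frac{\partial\Delta_n}{\partial\eta}z^n=-\frac{p(z)}{Q(z)}=1-z-\frac{p(1)}{Q(z)},$$

and this series has radius of convergence exactly $1/\rho$.

In summary, we have proved the following.

**Theorem 1.** *Let $D>0$ and $0<a<\tilde a$. For every solution of the Nagumo model with bounded data satisfying (4), there is a $\xi$ such that*

$$\sup_n|u_n(t)-\phi(t-n\tau-\xi)|=O(e^{-t}).$$

*Every site with $n$ large crosses the threshold exactly once. If $u_n(0)=O(e^{-\vartheta n})$ as $n\to+\infty$, the crossing times satisfy*

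$$t_n=n\tau+\xi+O(\rho^n),$$

*with $\rho<e^{-\tau}$ given by (3). Both rates are optimal. In particular, for a one-site perturbation of size $\eta$, no bound $|t_n-t_{n-1}-\tau|\le C\eta\sigma^n$ with $\sigma<\rho$ holds for all small $\eta$.*

The estimate of [1] tends to $1$ both in the pinning limit and in the limit of fast fronts. The true multiplier tends to $0$ in both. The significant perturbation also does not simply die out: it leaves a permanent time shift, equal to $-\eta\,p(1)/Q(1)$ in the linear approximation.

## 3. The periodic pulse train: existence and stability on a ring

Rinzel and Keller [11] analysed pulses and pulse trains for the continuum analogue of (1). On the lattice, Tonnelier [12] constructed solitary pulses at weak coupling, and Elmer and Van Vleck [13] derived candidate pulses. For a cubic reaction function, Hupkes and Sandstede [14] proved that the solitary pulse exists and is stable.

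Lattice pulse trains were constructed by matched asymptotics in [1], and by Carpio [15], who also observed stable trains numerically. We know of no earlier proof of their existence or stability. That recovery inside the leading edge can pin a pulse was seen numerically in [15, 16]. This mechanism turns out to set the critical ring size.

A *re-entrant pulse* on a ring of $N$ cells is a solution $u_n=U(t-n\tau)$, $w_n=V(t-n\tau)$, with $\tau>0$ and period $T=N\tau$, such that

$$U>a\ \text{ on }(0,A),\qquad U<a\ \text{ on }(A,T). \tag{12}$$

Here $A$ is the action potential duration and $R=T-A$ is the diastolic interval. We call the pulse *conducted* if $\epsilon\tau\le\delta_1$, where $\delta_1=\delta_1(D,a)$ is a small constant fixed below. This says that the delay between neighbours is short compared with the recovery time.

The delay $\tau$ is now an unknown, and $\phi,p,Q$ are formed with it. We write $\tau_0$ for the root of $F(\tau_0)=a$, and $\ell=\ln(1/\epsilon)$. Constants depend only on $D$ and $a$. The symbol $o(1)$ refers to an arbitrary sequence with $\epsilon\to0$ and $\epsilon\tau\to0$, with no restriction on $N$.

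### 3.1 Fast and slow dynamics: uniform estimates

In the linear part of (1), the response of $u_k$ to a unit impulse at site $0$ is a kernel $K_k(t)$ with symbol

$$\frac{b_+e^{-b_+t}-b_-e^{-b_-t}}{b_+-b_-},\qquad b_\pm=\tfrac12\big(b\pm\sqrt{b^2-4\epsilon}\big).$$

Choose $\nu>0$ so that $\operatorname{Re}b\ge3/4$ for $|\operatorname{Im}\theta|\le\nu$. In this strip $b_+=b+O(\epsilon)$, $b_-=\epsilon/b+O(\epsilon^2)$, and $\operatorname{Re}(1/b)$ has a positive lower bound. Let $\kappa_k(s)$ be the kernel with symbol $b^{-2}e^{-s/b}$. Shifting the contour of the Fourier integral gives, for $t,s>0$,

$$K_k(t)=G_k(t)-\epsilon\kappa_k(\epsilon t)+O\big(e^{-\nu|k|}(\epsilon e^{-t/2}+\epsilon^2e^{-c\epsilon t})\big), \tag{13}$$

$$G_k(t)\le Ce^{-\nu|k|-t/2},\qquad |\kappa_k(s)|+|\kappa_k'(s)|\le Ce^{-\nu|k|-cs},\qquad \sum_k\kappa_k(s)=e^{-s}. \tag{14}$$

The numbers $\kappa_k^0=\kappa_k(0^+)$ form the kernel of $B^{-2}$, so they are positive. Integrating $b^{-2}$ gives

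$$S\equiv\sum_{k\ge1}\kappa_k^0=\tfrac12\big[1-(1+2D)(1+4D)^{-3/2}\big].$$

If $\epsilon|t|$ is bounded below, then

$$K_k(t+k\tau)=G_k(t+k\tau)-\epsilon\kappa_k(\epsilon t)+O\big(\epsilon^2(1+\tau)e^{-\nu|k|/2-c\epsilon|t|}\big). \tag{15}$$

To see this, use the bound on $\kappa_k'$ when $t$ and $t+k\tau$ have the same sign, and use $|k|\tau\ge|t|$ when they do not. For the fast error in (13), use

$$e^{-\nu|k|/2-(t+k\tau)/2}\le e^{-c|t|/(1+\tau)}\qquad(t+k\tau>0).$$

This inequality also shows that the term $G_k$ in (15) can be absorbed in the error when $\tau\le2\ell$. It gives, in addition, $|\phi(t)-1_{t>0}|\le Ce^{-c|t|/(1+\tau)}$.

For any trial values $\tau$ and $A$, let $h$ be the $T$-periodic indicator of $(0,A)$. The linear system with source $h(t-n\tau)$ has a unique periodic response $(U,V)$, where

$$U(t)=\Psi(t)-\Psi(t-A),\qquad \Psi(t)=\sum_{k,j\in\mathbb Z}\int_0^{t+k\tau+jT}K_k(s)\,ds. \tag{16}$$

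The series converges because $\int_0^\infty K_k=0$. The kernel for $V$ is $-\epsilon\int_t^\infty K_k$, so (13) and (14) give $|U|+|V|\le C$. The response is a re-entrant pulse exactly when (12) holds.

**There are no short pulses.** Suppose that (12) holds. The function $U'-h$ is Lipschitz with a uniform constant, and $U'(0^-)\ge0$. Hence $U'\ge1-Ct$ on $(0,A)$. Since $U(A)=U(0)$, it follows that $A\ge1/C$ and $\int_0^TU'^2\ge c$.

Multiply the equation for $U$ by $U'$ and integrate over a period. The coupling term and $\int hU'$ vanish, leaving $\int U'^2=\epsilon\int U^2$. The mean of $U$ is zero, and each other Fourier mode of $U$ is that of $h$ divided by a number with real part $b\ge1$. Parseval's identity gives $\int U^2\le AR/T\le\min(A,R)$. Therefore

$$\epsilon A\ge c_0,\qquad\epsilon R\ge c_0 \tag{17}$$

for some $c_0>0$. From now on trial values also satisfy (17).

**The profile.** Let $H(t)=\sum_j[\phi(t+jT)-\phi(t-A+jT)]$. Solve the first equation of (1) with the kernel $G$, treating $V$ as a source. Since $|V'|\le C\epsilon$, this gives $U=H-V+O(\epsilon(1+\tau))$. Also $\int_0^T|H-h|\le C(1+\tau)$. Substituting in $V'=\epsilon U$, we obtain

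$$U=H-V_0+O(\epsilon(1+\tau)), \tag{18}$$

where $V_0$ is the periodic solution of $V_0'=\epsilon(h-V_0)$. Its minimum is $V_0(0)=\alpha$ and its maximum is $V_0(A)=1-\beta$, with

$$\alpha=\frac{e^{-\epsilon R}-x}{1-x},\qquad \beta=\frac{e^{-\epsilon A}-x}{1-x},\qquad x=e^{-\epsilon T}=\frac{\alpha\beta}{(1-\alpha)(1-\beta)} .$$

Up to the error in (18), $U(0)=F(\tau)-\alpha$ and $U(A)=\beta-F(\tau)$. Put $W=F(\tau)-a$. The threshold conditions $U(0)=U(A)=a$ imply

$$\alpha=W+O(\epsilon(1+\tau)),\qquad\beta=2a+W+O(\epsilon(1+\tau)). \tag{19}$$

Since $e^{-\epsilon A}=\beta/(1-\alpha)$ and $e^{-\epsilon R}=\alpha/(1-\beta)$, this justifies the slow intervals found formally in [1]. Define

$$\mathcal T(W)=\ln\frac{(1-W)(1-2a-W)}{W(2a+W)},\qquad W_*=\tilde a-a,\qquad T_*=\mathcal T(W_*)=\ln\frac{(1-\tilde a)^2-a^2}{\tilde a^2-a^2}. \tag{20}$$

The function $\mathcal T$ is decreasing. As $\alpha>0$ and $W<W_*$, (19) gives $\tau\ge\tau_0-o(1)$ and $\epsilon T\ge T_*-o(1)$.

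**The slope at the threshold.** Let $\tau\le2\ell$ and $-\tau<t\le0$. Differentiate (16). Use (13) for the nearest edge and (15) for all the others, whose contributions sum to geometric series. The result is

$$\begin{aligned}U'(t)&=\phi'(t)+\epsilon(\alpha-S)+O(\epsilon e^{-(t+\tau)/2})+o(\epsilon),\\ -U'(A+t)&=\phi'(t)+\epsilon(\beta-S)+O(\epsilon e^{-(t+\tau)/2})+o(\epsilon),\end{aligned} \tag{21}$$

with left derivatives at $t=0$. As $\tau\to\infty$ we have $\alpha\to W_*$. Since $p_k\le e^{-k\tau}$, we also have $\phi'(0^-)\sim G_1(\tau)\sim e^{-\tau}/\sqrt{4\pi D\tau}$. Therefore

$$U'(0^-)=(1+o(1))G_1(\tau)-\epsilon(\lambda_0+o(1)),\qquad \lambda_0=S-W_*=a+\frac{D}{(1+4D)^{3/2}}. \tag{22}$$

The first term is the drive from the cell that fired last. The second is the opposing effect of recovery, which the leading order construction does not see.

### 3.2 The critical ring size

Suppose first that a sequence of pulses has $\tau\ge2\ell$. In the calculation of $U'(0^-)$ we must now keep the terms $G_k$ of (15). Those coming from downward crossings are negative. Those coming from upward crossings total at most $\sum_{l\ge1}e^{-l\tau}=O(\epsilon^2)$. Hence $U'(0^-)\le-\epsilon(\lambda_0+o(1))$, contradicting (12). We can thus fix $\delta_1$ so that, for small $\epsilon$, every conducted pulse has $\tau<2\ell$.

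For $\lambda>0$ define

$$N_\epsilon(\lambda)=\frac{T_*}{\epsilon\,\big[\ell-\frac12\ln(4\pi D\ell)-\ln\lambda\big]} . \tag{23}$$

For fixed $\lambda$, every solution of the threshold conditions with $\tau\le2\ell$ satisfies

$$N\le N_\epsilon(\lambda)\ \Rightarrow\ \frac{G_1(\tau)}\epsilon\le\lambda+o(1),\qquad N\ge N_\epsilon(\lambda)\ \Rightarrow\ \frac{G_1(\tau)}\epsilon\ge\lambda-o(1). \tag{24}$$

Indeed, if $\tau\ge\ell/2$, then $W_*-W\le Ce^{-\tau}\le C\epsilon^{1/2}$. So $\epsilon N\tau=T_*+O(\epsilon^{1/2})$ and $\tau=T_*/(\epsilon N)+o(1)$, and the asymptotic form of $G_1$ applies. If $\tau<\ell/2$, then $G_1(\tau)/\epsilon\to\infty$ and $N\ge(2-o(1))T_*/(\epsilon\ell)$.

Fix $0<\sigma<\lambda_0$. By (22) and (24), no conducted pulse exists when $N\le N_\epsilon(\lambda_0-\sigma)$. We now construct one for every $N\ge N_\epsilon(\lambda_0+\sigma)$.

**The threshold conditions.** Consider the region

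$$\max\Big(\frac{\tau_0}2,\frac{T_*}{2\epsilon N}\Big)\le\tau\le2\ell,\qquad c_0\le\epsilon A\le\min\Big(\frac{\epsilon T}2,\ln\frac1a\Big). \tag{25}$$

By (17) and (19) it contains every conducted pulse. In it,

$$U(0)+U(A)-2a=\beta-\alpha-2a+o(1).$$

This is positive at the lower end of the range of $A$, after decreasing $c_0$ if necessary, and negative at the upper end. By (15), its derivative in $A$ is $\Psi'(A)+\Psi'(-A)\le-\epsilon a+o(\epsilon)<0$. It therefore vanishes on a unique continuous curve $A(\tau)$.

On that curve $\beta-\alpha=2a+o(1)$, and so

$$U(0)-a=F(\tau)-a-\mathcal T^{-1}(\epsilon N\tau)+o(1).$$

At the lower end of the range of $\tau$, either $\tau=\tau_0/2$ or $\epsilon N\tau=T_*/2$. In both cases the right side is negative. At $\tau=2\ell$ we have $\epsilon N\tau\ge3T_*/2$, and it is positive. Hence $U(0)=U(A)=a$ has a solution.

**The inequalities (12).** We verify these for any such solution in (25). By (18), uniformly for $|t|\le\epsilon^{-1/2}$,

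$$U(t)-a=\phi(t)-\phi(0)+o(1),\qquad a-U(A+t)=\phi(t)-\phi(0)+o(1).$$

On the rest of $(0,A)$ we have $U\ge\beta-o(1)\ge2a-o(1)$. On the rest of $(A,T)$ we have $U\le o(1)$.

Since $\phi'(t)\ge G_0(t)+G_1(t+\tau)$, the quantity $|\phi(t)-\phi(0)|$ has a positive lower bound outside the interval $(-\tau+\tau_0/2,\,1)$. It remains to show that $U'(t)>0$ and $U'(A+t)<0$ inside this interval.

For $0<t<1$ we have $U'(t)\ge G_0(t)-C\epsilon>0$. For $t\le0$, put $s=t+\tau\in(\tau_0/2,\tau]$ and use (21) along a subsequence. If $s$ stays bounded, $G_1(s)$ dominates all the other terms. If $s\to\infty$, then $G_1(s)\ge(1-o(1))G_1(\tau)$ and $\alpha\to W_*$, so (24) gives $U'(t)\ge\epsilon(\sigma-o(1))$. The same bounds hold for $-U'(A+t)$, because $\beta>\alpha$.

This proves (12). It also shows that both crossings are transversal:

$$v_1=U'(0^-)>0,\qquad v_2=-U'(A^-)>0 .$$

### 3.3 The stability multipliers of the re-entrant pulse

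Consider the map on $\mathbb R^{2N}$ that advances a state by time $\tau$ and then shifts it back by one cell. A point of the pulse at which no cell is at the threshold is a fixed point.

Near the pulse, each crossing is transversal whatever the value of $h_n\in[0,1]$, so solutions are unique. A crossing produces a jump only in the derivative of the cell that crosses. By the implicit function theorem, the crossing times, and hence the map, are $C^1$, even when two crossings coincide. At a crossing, the perturbation of that cell is multiplied by $1+1/v_i$. This is the kick of [1], and is an instance of a saltation matrix [17].

The usual Poincaré map criterion therefore applies. The pulse is orbitally exponentially stable, with asymptotic phase, if the multiplier $1$ is simple and all others lie inside the unit circle. It is unstable if some multiplier lies outside.

**The characteristic function.** Define

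$$\mathcal K(t;z)=\sum_{k,j\in\mathbb Z}K_k(t+k\tau+jT)\,z^{k+jN},$$

and write $\mathcal K_0(z)$ and $\mathcal K_\pm(z)$ for $t=0$ and $t=\pm A$. By (16), $v_1=\mathcal K_0(1)-\mathcal K_-(1)$ and $v_2=\mathcal K_0(1)-\mathcal K_+(1)$.

Let $\mathcal L$ be the linear part of (1) on the ring, and let $M_0$ be $e^{\tau\mathcal L}$ followed by the shift. The eigenvalues of $M_0$ lie inside the unit circle. Write $A=k_0\tau+t'$ with $0\le t'<\tau$, and let $\mathbf e_n$ be the unit vector for $u_n$. The linearised map is similar to

$$M=M_0\big(I+\mathbf x_2\mathbf y_2^T/v_2\big)\big(I+\mathbf x_1\mathbf y_1^T/v_1\big),$$

where $\mathbf x_1=\mathbf y_1=\mathbf e_0$, $\mathbf x_2=e^{-t'\mathcal L}\mathbf e_{-k_0}$ and $\mathbf y_2^T=\mathbf e_{-k_0}^Te^{t'\mathcal L}$. The determinant formula for a perturbation of rank two gives, for $|z|\le1$,

$$v_1v_2\frac{\det(I-zM)}{\det(I-zM_0)}=\det\left[\begin{pmatrix}v_1&0\\-\mathbf y_2^T\mathbf x_1&v_2\end{pmatrix}-\Big(\sum_{l\ge1}z^l\,\mathbf y_i^TM_0^l\mathbf x_j\Big)_{i,j}\right].$$

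The matrix on the right has diagonal entries $v_i-\mathcal K_0$. Its off-diagonal entries are $-z^{-k_0}\mathcal K_-$ and $-z^{k_0}\mathcal K_+$. Put $P(z)=\mathcal K_0(1)-\mathcal K_0(z)$ and $Z=\mathcal K_+\mathcal K_-$. The determinant is then

$$E(z)=(v_1-\mathcal K_0)(v_2-\mathcal K_0)-Z=P\,\big[P-\mathcal K_+(1)-\mathcal K_-(1)\big]+Z(1)-Z. \tag{26}$$

The multipliers of modulus at least $1$ are the reciprocals of the zeros of $E$ in $|z|\le1$, with the same multiplicities.

Every non-zero term of $\mathcal K_0$, and of the double series $Z$, carries a positive power of $z$. So $E(0)=v_1v_2>0$, and (13)–(15) allow us to take limits term by term throughout $|z|\le1$.

**Instability near the critical size.** Suppose that $G_1(\tau)/\epsilon\to\lambda\in(\lambda_0,\infty)$. Then $\tau\to\infty$ and $N\to\infty$. For $|z|\le1/2$, the contributions of distant edges to $\mathcal K_0/\epsilon$ tend to zero, and so does $Z/\epsilon^2$. By (13) and (21), uniformly in this disc,

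$$\frac{E}{\epsilon^2}\to X_\lambda(X_\lambda+2a),\qquad X_\lambda(z)=\lambda-\lambda_0-\lambda z+\sum_{k\ge1}\kappa_k^0z^k .$$

The function $X_{\lambda_0}$ vanishes at $z=0$. It is not identically zero, since $\kappa_2^0>0$. By Rouché's theorem there is a $\lambda_1>\lambda_0$ such that $X_\lambda$ has a zero in $|z|<1/2$ for all $\lambda_0\le\lambda\le\lambda_1$. For $\lambda_0<\lambda\le\lambda_1$, Hurwitz's theorem then gives a zero of $E$ in that disc. The pulse has a multiplier of modulus greater than $2$.

**Stability on all larger rings.** We show that, when $G_1(\tau)/\epsilon$ is large and $\epsilon$ is small, the only zero of $E$ in $|z|\le1$ is a simple zero at $1$. Otherwise there is a sequence of pulses with $\epsilon\to0$ and $G_1(\tau)/\epsilon\to\infty$, each with an additional zero $z$. We count a multiple zero at $1$ as an additional zero, and pass to subsequences freely.

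In the unit disc, $Z=O(\epsilon^2)$ and $P=(1-z)Q(z)+O(\epsilon)$. Also $\mathcal K_\pm(1)=O(\epsilon)$. So (26) and (9) force $|1-z|\,Q(1)\le C\epsilon$. Since $Q(1)\ge G_1(\tau)$, we get $z\to1$, and we may write

$$z=e^{-\epsilon\zeta/Q(1)},\qquad\mu=z^N,$$

with $\zeta$ bounded, $\operatorname{Re}\zeta\ge0$ and $|\mu|\le1$. By (8), $Q(z)/Q(1)\to1$. We may assume that $\zeta,\mu,\alpha,\beta,x$ converge, and we use the same letters for their limits.

*Case 1: $\epsilon T$ is bounded.* Here $\alpha,\beta>0$ and $\alpha+\beta\le2\tilde a<1$. By (13) and (15),

$$\frac P\epsilon\to\zeta-\frac x{1-x}+\frac{x\mu}{1-x\mu},\qquad \frac Z{\epsilon^2}\to\frac{x\mu}{(1-x\mu)^2},$$

$$-\frac{\mathcal K_-(1)}\epsilon\to\alpha+\frac x{1-x},\qquad-\frac{\mathcal K_+(1)}\epsilon\to\beta+\frac x{1-x}.$$

Consequently $E/\epsilon^2$ tends to

$$\mathcal F_0(\zeta,\mu)=\frac{(\alpha+\zeta)(\beta+\zeta)-x\mu(1-\alpha-\zeta)(1-\beta-\zeta)}{1-x\mu}.$$

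This vanishes only when

$$\mu=\frac{1+\zeta/\alpha}{1-\zeta/(1-\beta)}\cdot\frac{1+\zeta/\beta}{1-\zeta/(1-\alpha)}. \tag{27}$$

Because $\alpha+\beta<1$, each factor has modulus greater than $1$ for $\operatorname{Re}\zeta\ge0$, $\zeta\ne0$. So our zeros tend to $(\zeta,\mu)=(0,1)$.

Near that point, treat $\zeta$ and $\mu$ as independent variables by replacing $z^{k+jN}$ with $z^k\mu^j$. By (13)–(15), $E/\epsilon^2$ becomes an analytic function $\mathcal F_\epsilon(\zeta,\mu)$ on a fixed neighbourhood, and it converges there uniformly to $\mathcal F_0$. It is real for real arguments, and $\mathcal F_\epsilon(0,1)=0$ exactly. Since $\partial_\mu\mathcal F_0(0,1)\neq0$, its zeros near $(0,1)$ form a curve

$$\ln\mu=\gamma_1\zeta-\gamma_2\zeta^2+O(|\zeta|^3), \tag{28}$$

with real coefficients and a uniform error. By (27),

$$\gamma_1\to\frac1\alpha+\frac1\beta+\frac1{1-\alpha}+\frac1{1-\beta}>0,\qquad 2\gamma_2\to\frac1{\alpha^2}-\frac1{(1-\beta)^2}+\frac1{\beta^2}-\frac1{(1-\alpha)^2}>0 .$$

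For small $\zeta\neq0$ with $\operatorname{Re}\zeta\ge0$, the real part of (28) is therefore positive. This contradicts $|\mu|\le1$, so $\zeta=0$ and $z=1$. This zero is simple, because the line $\ln\mu=-N\epsilon\zeta/Q(1)$ has negative slope and crosses (28) transversally.

*Case 2: $\epsilon T\to\infty$.* Now $\alpha\to0$, $\tau\to\tau_0$ and $\beta\to2a$. Also $\epsilon Ne^{-c\epsilon T}\to0$, since $\epsilon N=\epsilon T/\tau$. We use $|1-z^l|\le l|1-z|$, and sum the bounds (13)–(15) with the weight $|k+jN|$. This gives

$$\Big|\frac{P}{1-z}-Q\Big|\le C\epsilon(1+Ne^{-c\epsilon T})=o(1),\qquad \Big|\frac{Z(1)-Z}{1-z}\Big|\le C\epsilon^2(1+Ne^{-c\epsilon T})=o(\epsilon).$$

By (26),

$$\frac{E(z)}{\epsilon(1-z)}=Q(1)(\zeta+2a)+o(1),$$

where the left side is understood as a limit if $z=1$. The right side is bounded away from zero, so this case is impossible too.

By (24), there is thus a $\lambda_2>\lambda_1$ such that every conducted pulse with $N\ge N_\epsilon(\lambda_2)$ is stable.

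**Uniqueness.** At fixed $N$, (16) gives $\partial_\tau\Psi(t)=\partial_z\mathcal K(t;1)$. Since $U(0)=\Psi(0)-\Psi(-A)$ and $U(A)=\Psi(A)-\Psi(0)$, we find

$$\frac{\partial(U(0),U(A))}{\partial(\tau,A)}=\mathcal K_0'(1)\big[\mathcal K_+(1)+\mathcal K_-(1)\big]-Z'(1)=E'(1).$$

For $N\ge N_\epsilon(\lambda_2)$, the function $E$ is positive on $[0,1)$ and has a simple zero at $1$. Hence $E'(1)<0$. Along the curve $A(\tau)$, the derivative of $U(0)-a$ at each of its zeros is $E'(1)/[\mathcal K_+(1)+\mathcal K_-(1)]>0$. So there is only one zero.

Collecting these results, we obtain the following.

**Theorem 2.** *Let $D>0$ and $0<a<\tilde a$, and define $T_*$, $\lambda_0$ and $N_\epsilon$ by (20), (22) and (23). There are constants $\lambda_2>\lambda_1>\lambda_0$ with the following property. For each $0<\sigma<\lambda_0$ there is an $\epsilon_0>0$, independent of $N$, such that for $0<\epsilon<\epsilon_0$:*

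1. *If $N\le N_\epsilon(\lambda_0-\sigma)$, the ring has no conducted re-entrant pulse.*
2. *If $N\ge N_\epsilon(\lambda_0+\sigma)$, it has one. Every such pulse satisfies (18) and (19) with error $O(\epsilon\ln(1/\epsilon))$.*
3. *If $N_\epsilon(\lambda_0+\sigma)\le N\le N_\epsilon(\lambda_1)$, every such pulse is unstable.*
4. *If $N\ge N_\epsilon(\lambda_2)$, the conducted pulse is unique, and it is orbitally exponentially stable with asymptotic phase.*

## 4. Concluding remarks

We have proved that the travelling front is globally stable wherever it exists, and have found its exact multiplier. For the pulse trains, we have shown that pinning determines the smallest ring able to conduct a re-entrant pulse.

The restitution hypothesis predicts that a circulating pulse is stable when the slope of $A$ against $R$ is below one [18]. It is known to need modification even in continuous media [19]. The authors of [1] asked whether lattice pinning causes a deviation from it.

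In the present model, the leading order restitution curve is

$$\epsilon A=\ln\frac{1-W}{2a+W},\qquad \epsilon R=\ln\frac{1-2a-W}{W}.$$

With $d=1-2a-2W$, its slope is

$$\frac{dA}{dR}=\frac{1+2a}{1-2a}\cdot\frac{(1-2a)^2-d^2}{(1+2a)^2-d^2}\le\frac{1-2a}{1+2a}<1 .$$

The hypothesis therefore predicts stability throughout. Theorem 2 confirms this for $N\ge N_\epsilon(\lambda_2)$. Next to the critical size it shows that the prediction fails, for every $D$ and $a$, on a number of ring sizes of order $1/(\epsilon\ln^2(1/\epsilon))$. There the unstable mode more than doubles each time the pulse advances by one cell.

Three questions remain open. We have not located the change of stability inside $[\lambda_1,\lambda_2]$. We have not considered rotating solutions whose delay between neighbours exceeds $\delta_1/\epsilon$. Finally, Theorem 2 concerns rings, and does not address non-periodic perturbations of a train on the infinite lattice.
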